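\documentclass[letterpaper,11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathcal{TC}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hN}{{\hat N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Loc}{Loc}

\title{First-order coarse equilibria of gradient ascent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ahunbay's theorem that projected gradient ascent approximates stationary and local coarse correlated equilibria of a smooth game, against all test functions at once. For time-average play, the local guarantee follows from a one-line inequality and holds on every closed convex set. The stationary guarantee follows by telescoping a potential, which replaces the original analysis of transitions between faces. On an acute polyhedron with $m$ constraints, this lowers an exponentially large constant to $\sqrt m$ and removes a condition number. The proof uses only textbook properties of the Euclidean projection.
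\end{abstract}

\section{Introduction}

Our subject is the set of equilibrium constraints which hold when the players of a smooth, possibly non-concave game learn by projected gradient ascent. Let $\hN\subseteq N$ be the players who do so, and let $h$ be a function of their actions. Ahunbay \cite{A} attaches two quantities to $h$,
\[
\St_h(x)=\sum_{i\in\hN}\ip{\nabla_i h(x)}{\Pi_{\TC(x_i)}[\nabla_i u_i(x)]},\qquad
\Loc_h(x)=\sum_{i\in\hN}\ip{\Pi_{\TC(x_i)}[\nabla_i h(x)]}{\nabla_i u_i(x)},
\]
where $\Pi_{\TC(x_i)}$ projects onto the tangent cone of player $i$'s action set. A distribution is an approximate \textbf{stationary} coarse correlated equilibrium (CCE) if each $\St_h$ has expectation near zero, and an approximate \textbf{local} CCE if each $\Loc_h$ has expectation at most a small number. The main theorem of \cite{A} says that gradient ascent produces both. We have two reasons to revisit its proof.

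\vspace{8pt}\noindent\textbf{The boundary.} Without constraints the theorem is a telescoping sum. With constraints, the proof in \cite{A} runs through seventeen numbered results, and follows the iterates from each arrival at a face to the next. Short proofs are known when $\nabla h$ is tangent to the action set, but they reach neither general $h$ nor stationarity.

\vspace{8pt}\noindent\textbf{The dimension.} The original argument pays for every pair of faces of a polyhedron. In the mixed extension of a normal-form game, its time-average bounds are therefore exponential in the number of actions.

\subsection{Results \& contributions}

Formal definitions are in Section \ref{sec:prelim}. In brief, $x^t$ is the play at time $t$, and $x(\tau)$ is the curve obtained by projecting partial gradient steps. The gradient $\nabla_i u_i$ is $L_i$-Lipschitz with norm at most $G_i$, and $\|\nabla h\|\le G_h$. We write
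\[
G=\sum_{j\in\hN}G_j,\qquad \Lambda_T=\sum_{t=0}^{T-1}\eta_t,\qquad H_T=\sum_{t=0}^{T-1}\frac{h(x^{t+1})-h(x^t)}{\eta_t}.
\]

\begin{theorem}[cf.\ \cite{A}, Theorem 1.1]\label{thm:main}
Let the players in $\hN$ run projected gradient ascent with common step sizes $\eta_t>0$. For $i\in\hN$, let the closed convex set $X_i$ either (i) have a smooth boundary of curvature at most $K_i$, or (ii) be an acute polyhedron with at most $k_i$ constraints tight at any point. Put $\kappa_i=1$ in case (i), and $\kappa_i=\sqrt{k_i}$, $K_i=0$ in case (ii). Let $h:\times_{i\in\hN}X_i\to\R$ be differentiable.
\begin{enumerate}
\item Along the curve,
\begin{equation}\label{eq:curve}
\left|\int_0^T\St_h(x(\tau))\,d\tau-H_T\right|\le\frac12G_h\Lambda_T\sum_{i\in\hN}\big(L_iG+K_iG_i^2\big),
\end{equation}
and $\int_0^T\Loc_h(x(\tau))\,d\tau-H_T$ has the same upper bound.
\item Suppose that $\hN=N$ and that $\nabla h$ has a concave modulus of continuity $L_h\omega$. Set
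\[
E_T=L_hG\sum_{t=0}^{T-1}\omega(\eta_tG/2),\qquad B_i=\kappa_i(G_i+L_iG\Lambda_T)+\frac12K_iG_i^2\Lambda_T.
\]
Then
\begin{align}
\left|\sum_{t=0}^{T-1}\St_h(x^t)-H_T\right|&\le E_T+G_h\sum_{i\in N}B_i,\label{eq:stat}\\
\sum_{t=0}^{T-1}\Loc_h(x^t)-H_T&\le E_T+G_h\sum_{i\in N}(2G_i+L_iG\Lambda_T).\label{eq:loc}
\end{align}
Moreover, (\ref{eq:loc}) holds for arbitrary closed convex action sets.
\end{enumerate}
\end{theorem}

Dividing by $T$ gives the equilibrium guarantees. If $|h|\le M$ and the step sizes are non-increasing, summation by parts gives $|H_T|\le2M/\eta_{T-1}$. All errors are then $O(1/\sqrt T)$ when $\eta_t=1/\sqrt{t+1}$ and $\nabla h$ is Lipschitz.

The statement printed in \cite{A} has four slips. It omits the acuteness hypothesis used in its proof, drops two normalising factors, inverts $K_i$ in one term, and rescales $\omega$ in a way which fails for small $G$. Appendix \ref{sec:compare} documents each of them and checks that Theorem \ref{thm:main} gives every bound of the corrected statement, with the same or a smaller constant. The largest gain is in case (ii). For $X_i\subseteq\R^{D_i}$ with $m_i\ge k_i$ constraints, our $\sqrt{k_i}$ replaces both the factor $\sum_{d\le D_i}\binom{m_i}{d}$ and a condition number.

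\subsection{Technical summary \& overview}

Fix a player with gradient $g^t$ at time $t$. Let $p^t$ be its tangent cone projection, and $v^t=(x^{t+1}-x^t)/\eta_t$ the realised velocity. Pairing $\nabla h$ with the velocities gives $H_T$ up to a Taylor error. As in \cite{A}, what remains is to account for the projections. We do so with three observations.

First, local regret at a point should be compared with the step which \emph{arrives} there, rather than the step which leaves. Both projection errors then have a favourable sign, and (\ref{eq:loc}) follows with no assumption on the boundary.

Second, the \emph{binding loss} $\|p^t-v^t\|$ is at most $\Phi_{t+1}(g^t)-\Phi_t(g^t)$ plus a curvature term, where the Lipschitz function $\Phi_t$ measures how hard a gradient presses against the boundary at time $t$. Gradients change slowly in self-play, so these increments telescope. For a smooth boundary, $\Phi_t(g)$ is the length of the normal component of $g$. For an acute polyhedron, we impose the tight constraints on $g$ from the oldest to the newest, and $\Phi_t(g)$ is the total distance by which $g$ is moved.

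Third, acuteness is needed for only one fact: a constraint which is tight or violated before a projection is tight after it.

The proof consists of the five statements below, and uses no result of \cite{A}. It needs no rolling ball theorem, inverse positivity of $M$-matrices, projection algorithm, condition number, or estimate of return times. Section \ref{sec:ext} contains extensions which the proof does not use.

\begin{center}
\begin{tabular}{lll}
\hline\hline
\textbf{Step}&\textbf{Here}&\textbf{In \cite{A}}\\
\hline
Reduction to a single action set&Lemma \ref{lem:step}, Proposition \ref{prop:reduce}&3.1--3.5\\
Smooth boundary&Proposition \ref{prop:smooth}&4.1--4.6\\
Acute polyhedra&Lemma \ref{lem:stick}, Proposition \ref{prop:acute}&4.7--4.12\\
\hline\hline
\end{tabular}
\end{center}

\subsection{Related work}

Building on the local equilibria of \cite{C24}, Ahunbay \cite{A} introduced the two equilibrium notions, the curve $x(\tau)$ and the binding loss. We keep that paper's division of the error into a telescoping term, a Taylor term and a projection term. What is new is the treatment of the last one. We know of no proof of the theorem other than the original.

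For tangent or feasible deviations, short adversarial regret bounds appear in \cite{AB,C25,SFJ}, and \cite{AZL} applies such bounds to auctions. One idea in this line of work is that the projection residual is normal at the \emph{next} iterate. It is one half of our Lemma \ref{lem:step}(a). The other half handles the normal component of $\nabla h$, which vanishes in their setting.

Lemma \ref{lem:stick} is a geometric form of the principle behind Chandrasekaran's method for complementarity problems with a $Z$-matrix \cite{Ch}. That a projected ray follows the tangent cone projection of its direction was shown for the cube and the simplex in \cite{MGP}, and for acute polyhedra in \cite{A}. Finally, bounds on binding losses resemble the $W^{1,1}$ estimates for the stop operator of hysteresis theory \cite{D,DT,KV}. We borrow a norm from that literature in Section \ref{sec:ext}.

\section{Smooth Games \& Projections}\label{sec:prelim}

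For a non-empty closed convex set $X\subseteq\R^d$, let $\Pi_X$ be the Euclidean projection. The tangent cone $\TC(x)$ at $x\in X$ is the closed cone generated by $X-x$, and the normal cone $\NC(x)$ is its polar. We use four standard facts; see \cite{BC,RW}.
\begin{enumerate}
\item[(F1)] For $z\in X$, we have $z=\Pi_X[y]$ if and only if $y-z\in\NC(z)$. If $\delta=y-y'$ and $\delta'=\Pi_X[y]-\Pi_X[y']$, then $\|\delta-\delta'\|^2\le\|\delta\|^2-\|\delta'\|^2$. In particular, $\Pi_X$ is $1$-Lipschitz.
\item[(F2)] (Moreau.) Each $g$ is uniquely $p+q$ with $p\in\TC(x)$, $q\in\NC(x)$ and $p\perp q$. The summands are the projections of $g$ onto the two cones.
\item[(F3)] Let $X=\{z\mid\ip{a_j}{z}\le b_j,\ 1\le j\le m\}$, and let $I(x)$ index the constraints tight at $x$. Then $\NC(x)=\cone\{a_j\mid j\in I(x)\}$ and $\TC(x)=\{v\mid\ip{a_j}{v}\le0\ \forall j\in I(x)\}$.
\item[(F4)] If a curve $y$ in $X$ has a two-sided derivative at $s$, then $\pm\dot y(s)\in\TC(y(s))$. Hence $\dot y(s)\perp\NC(y(s))$.
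\end{enumerate}

\begin{definition}
The set $X$ has a \textbf{smooth boundary of curvature at most} $K$ if it has interior points and its boundary is a $C^2$ hypersurface with principal curvatures in $[0,K]$. A polyhedron as in (F3) is \textbf{acute} if $\ip{a_j}{a_l}\le0$ whenever $j\ne l$.
\end{definition}

Boxes are acute. So is the probability simplex in $\R^d$, described by the normals $\pm\mathbf 1$ and $\mathbf 1/d-e_j$.

\begin{definition}[\cite{A}]
A game is \textbf{smooth} for $\hN\subseteq N$ if for each $i\in\hN$, the action set $X_i\subseteq\R^{D_i}$ is closed and convex, $\|\nabla_iu_i\|\le G_i$, and $\nabla_iu_i$ is $L_i$-Lipschitz in the actions of $\hN$. Under \textbf{projected gradient ascent}, each $i\in\hN$ starts at some $x_i^0\in X_i$ and plays
\[
x_i^{t+1}=\Pi_{X_i}[x_i^t+\eta_t\nabla_iu_i(x^t)],
\]
while the other players act arbitrarily. The \textbf{approximate projected gradient dynamics} is the curve given, for $s\in[0,1)$, by $x_i(t+s)=\Pi_{X_i}[x_i^t+s\eta_t\nabla_iu_i(x^t)]$ if $i\in\hN$, and by $x_i(t+s)=x_i^t$ otherwise.
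\end{definition}

We write $h(x)$ for $h(x_\hN)$. That $\nabla h$ has modulus of continuity $L_h\omega$ means that $\|\nabla h(x)-\nabla h(x')\|\le L_h\omega(\|x-x'\|)$, where $\omega$ is non-decreasing and $\omega(0+)=\omega(0)=0$.

\section{From Projected Steps to Equilibrium Guarantees}

\subsection{A single step}

\begin{lemma}\label{lem:step}
Let $X$ be closed and convex, $x\in X$ and $\eta>0$. Put $x^+=\Pi_X[x+\eta g]$ and $v=(x^+-x)/\eta$. Then
\begin{enumerate}
\item[(a)] $\ip{\Pi_{\TC(x^+)}[w]}{g}\le\ip wv$ for every vector $w$;
\item[(b)] $\dist(g,\TC(x))\le\|g-v\|\le\dist(g,\TC(x^+))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v\in\TC(x)$, $-v\in\TC(x^+)$ and $n=g-v\in\NC(x^+)$. If $w'$ and $w''$ are the tangent and normal parts of $w$ at $x^+$, then
\[
\ip{w'}{g}-\ip wv=\ip{w'}{n}+\ip{w''}{-v}\le0,
\]
which is (a). The first inequality of (b) holds because $v\in\TC(x)$. For the second, every $z\in\TC(x^+)$ satisfies $\ip n{g-z}=\|n\|^2+\ip nv-\ip nz\ge\|n\|^2$, so $\|g-z\|\ge\|n\|$.
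\end{proof}

\subsection{Reduction to a single action set}

Given a sequence $x^{t+1}=\Pi_X[x^t+\eta_tg^t]$ in $X$, we always write
\[
p^t=\Pi_{\TC(x^t)}[g^t],\qquad v^t=(x^{t+1}-x^t)/\eta_t.
\]
Both have norm at most $\|g^t\|$. We need two properties of an action set.

\begin{definition}
A closed convex set $X\subseteq\R^d$ is $(K,\kappa)$-\textbf{regular} if the following hold.
\begin{enumerate}
\item[(R1)] For all $x\in X$ and $g\in\R^d$, the Lipschitz curve $y(s)=\Pi_X[x+sg]$ satisfies
\[
\|\dot y(s)-\Pi_{\TC(y(s))}[g]\|\le Ks\|g\|^2\quad\text{for almost every }s>0.
\]
\item[(R2)] For every sequence as above, there are $\kappa$-Lipschitz functions $\Phi_t:\R^d\to\R_+$ with $\Phi_t(0)=0$ and
\[
\|p^t-v^t\|\le\Phi_{t+1}(g^t)-\Phi_t(g^t)+\tfrac12K\eta_t\|g^t\|^2.
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:reduce}
The conclusions of Theorem \ref{thm:main} hold whenever each $X_i$, $i\in\hN$, is $(K_i,\kappa_i)$-regular. Inequality (\ref{eq:loc}) holds without regularity.
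\end{proposition}

\begin{proof}
\emph{The curve.} At $\tau=t+s$ with $s\in(0,1)$, put $v_i=\dot x_i(\tau)/\eta_t$ and $p_i=\Pi_{\TC(x_i(\tau))}[\nabla_iu_i(x(\tau))]$. The function $h(x(\tau))$ is Lipschitz, so the chain rule gives
\[
\int_0^T\sum_{i\in\hN}\ip{\nabla_ih}{v_i}\,d\tau=H_T.
\]
Between times $t$ and $t+s$ only the players in $\hN$ move, by at most $s\eta_tG$ in total. By (R1) and (F1), almost everywhere,
\[
\|p_i-v_i\|\le s\eta_t(L_iG+K_iG_i^2).
\]
Multiplying by $G_h$ and integrating gives (\ref{eq:curve}). For the local bound, let $w_i'$ be the tangent part of $\nabla_ih$ at $x_i(\tau)$. By (F2) and (F4),
\[
\ip{w_i'}{\nabla_iu_i}\le\ip{w_i'}{p_i}=\ip{\nabla_ih}{v_i}+\ip{w_i'}{p_i-v_i}.
\]
Since $\|w_i'\|\le G_h$, the same integration applies.

\emph{Time-average play.} Now $\hN=N$, so $g_i^t=\nabla_iu_i(x^t)$ satisfies $\sum_{t=1}^{T-1}\|g_i^t-g_i^{t-1}\|\le L_iG\Lambda_T$. Let $w_i^t=\nabla_ih(x^t)$, and let $\bar w_i^t$ be the average of $\nabla_ih$ over the segment $[x^t,x^{t+1}]$. Then $\sum_i\sum_{t<T}\ip{\bar w_i^t}{v_i^t}=H_T$. By Jensen's inequality, both $w_i^t$ and $w_i^{t+1}$ are within
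\begin{equation}\label{eq:taylor}
L_h\int_0^1\omega(\lambda\eta_tG)\,d\lambda\le L_h\omega(\eta_tG/2)
\end{equation}
of $\bar w_i^t$. Hence both $\sum_i\sum_{t<T}\ip{w_i^t}{v_i^t}$ and $\sum_i\sum_{t<T}\ip{w_i^{t+1}}{v_i^t}$ are within $E_T$ of $H_T$.

For the stationary bound, the potentials of player $i$ satisfy
\begin{equation}\label{eq:tele}
\sum_{t=0}^{T-1}\big[\Phi_{t+1}(g_i^t)-\Phi_t(g_i^t)\big]\le\Phi_T(g_i^{T-1})+\sum_{t=1}^{T-1}\big[\Phi_t(g_i^{t-1})-\Phi_t(g_i^t)\big]\le\kappa_i(G_i+L_iG\Lambda_T).
\end{equation}
So (R2) gives $\sum_{t<T}\|p_i^t-v_i^t\|\le B_i$. As $\St_h(x^t)=\sum_i\ip{w_i^t}{p_i^t}$, this proves (\ref{eq:stat}).

For the local bound, apply Lemma \ref{lem:step}(a) to the step which arrives at $x_i^t$. For $t\ge1$ it gives
\[
\ip{\Pi_{\TC(x_i^t)}[w_i^t]}{g_i^t}\le\ip{w_i^t}{v_i^{t-1}}+G_h\|g_i^t-g_i^{t-1}\|.
\]
For $t=0$, the left side is at most $G_hG_i\le\ip{w_i^T}{v_i^{T-1}}+2G_hG_i$. Summing over $t<T$ and over $i$ proves (\ref{eq:loc}).
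\end{proof}

\section{Regularity of Smooth \& Acute Action Sets}

\subsection{Sets of smooth boundary}

\begin{proposition}\label{prop:smooth}
If $X$ has a smooth boundary of curvature at most $K$, then $X$ is $(K,1)$-regular.
\end{proposition}

\begin{proof}
At a boundary point $z$, the cone $\NC(z)$ is the ray through the outward unit normal $a(z)$. The curvature bound says that the differential of $a$ has norm at most $K$. So along a path in the boundary, $a$ moves at most $K$ times as fast as the path.

\emph{(R1).} The function $\rho(s)=\dist(x+sg,X)$ is convex with $0\le\rho(s)\le s\|g\|$, and hence non-decreasing. Inside the interval where $\rho=0$ we have $\dot y=g\in\TC(y)$, and there is nothing to prove. Where $\rho>0$, differentiate $x+sg=y+\rho\,a(y)$ to obtain, almost everywhere,
\[
g-\rho\,\tfrac{d}{ds}a(y)=\dot y+\dot\rho\,a(y).
\]
By (F4) and $\dot\rho\ge0$, the right side is a Moreau decomposition at $y$, with tangent part $\dot y$. Thus $\|\dot y-\Pi_{\TC(y)}[g]\|\le\rho K\|\dot y\|\le Ks\|g\|^2$.

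\emph{(R2).} Take $\Phi_t(g)=\dist(g,\TC(x^t))$. Let $q=g^t-p^t\in\NC(x^t)$ and $n=g^t-v^t\in\NC(x^{t+1})$, so that $p^t-v^t=n-q$. Lemma \ref{lem:step}(b) reads
\begin{equation}\label{eq:sandwich}
\Phi_t(g^t)=\|q\|\le\|n\|\le\Phi_{t+1}(g^t).
\end{equation}
If $q=0$, we are done. Otherwise $q=\|q\|a(x^t)$ and $n=\|n\|a(x^{t+1})$, whence
\[
\|n-q\|\le\|n\|-\|q\|+\|q\|\,\|a(x^{t+1})-a(x^t)\|.
\]
The points $x^t+\eta_tq+sp^t$, $0\le s\le\eta_t$, lie outside $X$ because $\ip q{\eta_tq+sp^t}>0$. Their projections form a boundary path from $x^t$ to $x^{t+1}$ of length at most $\eta_t\|p^t\|$. The last term above is therefore at most $K\eta_t\|q\|\|p^t\|\le\frac12K\eta_t\|g^t\|^2$.
\end{proof}

\subsection{Acute polyhedra}

\begin{lemma}\label{lem:stick}
Let $X$ be an acute polyhedron, and suppose that $\ip{a_j}{y}\ge b_j$ for all $j\in J$. Then $J\subseteq I(\Pi_X[y])$, and $\Pi_X[y+n]=\Pi_X[y]$ for every $n\in\cone\{a_j\mid j\in J\}$.
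\end{lemma}

\begin{proof}
Let $z=\Pi_X[y]$, so that $y-z\in\cone\{a_l\mid l\in I(z)\}$. If $j\notin I(z)$, acuteness gives $\ip{a_j}{y}\le\ip{a_j}{z}<b_j$, so $j\notin J$. Hence $J\subseteq I(z)$, and $y+n-z\in\NC(z)$.
\end{proof}

\begin{proposition}\label{prop:acute}
An acute polyhedron $X$ with at most $k$ constraints tight at any point is $(0,\sqrt k)$-regular.
\end{proposition}

\begin{proof}
\emph{(R1).} Let $n(s)=x+sg-y(s)\in\NC(y(s))$. For $0<r<s$, put $z=x+\frac sr(y(r)-x)$. This point lies beyond $y(r)$ on a ray from $x\in X$, so $\ip{a_j}{z}\ge b_j$ for $j\in I(y(r))$. Since $x+sg=z+\frac srn(r)$, Lemma \ref{lem:stick} gives $y(s)=\Pi_X[z]$ and $n(r)\in\NC(y(s))$. Hence
\[
n(s)-n(r)=(z-y(s))+\left(\tfrac sr-1\right)n(r)\in\NC(y(s)).
\]
Divide by $s-r$ and let $r\uparrow s$. Wherever $\dot y(s)$ exists, we get $g-\dot y(s)\in\NC(y(s))$. By (F4) and (F2), $\dot y(s)=\Pi_{\TC(y(s))}[g]$.

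\emph{(R2).} For a set $S$ of constraints, let $P_S$ be the projection onto the cone $C_S=\{v\mid\ip{a_j}{v}\le0\ \forall j\in S\}$. We claim that if $x\in X$, $S\subseteq I(x)$ and $x^+=\Pi_X[x+\eta g]$, then
\begin{equation}\label{eq:key}
x^+=\Pi_X[x+\eta P_Sg]\qquad\text{and}\qquad P_{S\cap I(x^+)}\,g=P_Sg.
\end{equation}
Indeed, $g-P_Sg\in\cone\{a_j\mid j\in J\}$, where $J=\{j\in S\mid\ip{a_j}{P_Sg}=0\}$. Lemma \ref{lem:stick} with $y=x+\eta P_Sg$ gives the first identity, and also $J\subseteq I(x^+)$. Thus $g-P_Sg$ is normal at $P_Sg$ to the larger cone $C_{S\cap I(x^+)}$ as well, which is the second identity.

For $0\le r\le t$, let $S_r^t=I(x^r)\cap\dots\cap I(x^t)$ be the constraints which have been tight since time $r$. Put $S_{-1}^t=\emptyset$. These sets form a chain $S_{-1}^t\subseteq S_0^t\subseteq\dots\subseteq S_t^t=I(x^t)$. Define
\[
\Phi_t(g)=\sum_{r=0}^t\big\|P_{S_r^t}\,g-P_{S_{r-1}^t}\,g\big\|.
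\]
For $r\le t$ we have $S_r^{t+1}=S_r^t\cap I(x^{t+1})$, so $P_{S_r^{t+1}}\,g^t=P_{S_r^t}\,g^t$ by (\ref{eq:key}). When $r=t$, this vector is $p^t$. Therefore $\Phi_{t+1}(g^t)$ consists of the terms of $\Phi_t(g^t)$ and one more:
\[
\Phi_{t+1}(g^t)-\Phi_t(g^t)=\|P_{I(x^{t+1})}\,g^t-p^t\|\ge\dist(p^t,\TC(x^{t+1}))\ge\|p^t-v^t\|.
\]
The last step is Lemma \ref{lem:step}(b), which applies because $x^{t+1}=\Pi_X[x^t+\eta_tp^t]$ by (\ref{eq:key}).

It remains to bound the Lipschitz constant. The first identity of (\ref{eq:key}), applied at the origin of the acute polyhedron $C_{S'}$, shows that $P_{S'}=P_{S'}\circ P_S$ whenever $S\subseteq S'$. By (F1), the differences $\delta_r=P_{S_r^t}\,g-P_{S_r^t}\,g'$ then satisfy
\[
\|\delta_r-\delta_{r-1}\|^2\le\|\delta_{r-1}\|^2-\|\delta_r\|^2,\qquad\delta_{-1}=g-g'.
\]
The chain has at most $k$ strict inclusions, so at most $k$ of the increments $\delta_r-\delta_{r-1}$ are non-zero. By Cauchy--Schwarz,
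\[
|\Phi_t(g)-\Phi_t(g')|\le\sum_{r=0}^t\|\delta_r-\delta_{r-1}\|\le\sqrt k\,\|g-g'\|.\qedhere
\]
\end{proof}

Propositions \ref{prop:reduce}, \ref{prop:smooth} and \ref{prop:acute} together prove Theorem \ref{thm:main}.

\begin{example}
The factor $\sqrt k$ in the bound on the binding loss is sharp. Take $X=\{z\in\R^k\mid z\le0\}$, $\eta_t=1$, $g^t=\mathbf 1$, and let the $j$th coordinate of $x^0$ be $-(j-1+\epsilon)$, where $0<\epsilon<1$. Each of the first $k$ steps has $\|p^t-v^t\|=1-\epsilon$, for a total of $(1-\epsilon)\sqrt k\,\|\mathbf 1\|$.
\end{example}

\section{Extensions \& Further Directions}\label{sec:ext}

The local guarantee (\ref{eq:loc}) needs no regularity. For the stationary guarantee (\ref{eq:stat}), both hypotheses can be weakened at some cost in the constants.

\subsubsection*{Removing the curvature}

\begin{proposition}\label{prop:nocurv}
In case (i), inequality (\ref{eq:stat}) also holds with $B_i=3G_i+2L_iG\Lambda_T$.
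\end{proposition}

\begin{proof}
Drop the player index from the iterates. The vectors $g^t-v^t$ and $\Pi_{\NC(x^{t+1})}[g^t]$ lie on one ray, so (\ref{eq:sandwich}) gives $\|\Pi_{\TC(x^{t+1})}[g^t]-v^t\|\le\Phi_{t+1}(g^t)-\Phi_t(g^t)$. By (\ref{eq:tele}) and (F1), $\sum_{t=1}^{T-1}\|p^t-v^{t-1}\|\le G_i+2L_iG\Lambda_T$. The end terms $\ip{w^0}{p^0}$ and $\ip{w^T}{v^{T-1}}$ differ by at most $2G_hG_i$. So $\sum_{t<T}\ip{w^t}{p^t}$ is within $G_hB_i$ of $\sum_{t<T}\ip{w^{t+1}}{v^t}$. Conclude with (\ref{eq:taylor}), which applies to each player separately.
\end{proof}

\subsubsection*{General polyhedra}

Polyhedra which are not acute are left open in \cite{A}. For time-average play we can treat them through the following known fact \cite{GT}, whose proof we include.

\begin{lemma}\label{lem:length}
For each finite family $\mathcal Q$ of orthogonal projections of $\R^d$, there is a constant $C$ such that every sequence $z_{l+1}=Q_lz_l$ with $Q_l\in\mathcal Q$ has length $\sum_l\|z_{l+1}-z_l\|\le C\|z_0\|$.
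\end{lemma}

\begin{proof}
Let $W$ be the subspace fixed by all of $\mathcal Q$; we may work in $W^\perp$. We use induction on $|\mathcal Q|$, and also prove that products involving all of $\mathcal Q$ have norm at most some $\theta<1$ on $W^\perp$. The empty family is trivial. Let $C',\theta'$ serve for all proper subfamilies. By compactness, there is $\epsilon>0$ with $\max_Q\|z-Qz\|\ge4\epsilon$ for all unit $z\in W^\perp$.

Let $A$ be a product involving exactly $\mathcal Q\setminus\{Q\}$, and let $z\in W^\perp$ be a unit vector. If $z$ is at distance at least $\epsilon$ from the fixed space of $\mathcal Q\setminus\{Q\}$, then $\|QAz\|^2\le1-(1-\theta'^2)\epsilon^2$. Otherwise $\|z-Qz\|\ge4\epsilon$ and $\|Az-z\|\le2\epsilon$, so $\|Az-QAz\|\ge2\epsilon$ and $\|QAz\|^2\le1-4\epsilon^2$. This gives $\theta$. Any sequence splits into blocks of the form $QA$ and a remainder which omits some projection, so $C=(C'+1)/(1-\theta)$ works.
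\end{proof}

\begin{proposition}\label{prop:poly}
If $X_i$ is any polyhedron, then (\ref{eq:stat}) holds with $B_i=C(G_i+L_iG\Lambda_T)$, where $C$ depends only on the constraint normals of $X_i$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ consist of the orthogonal projections onto the subspaces $\{a_j\mid j\in S\}^\perp$. In the manner of \cite{DT,KV}, let $\Psi(z)\le C\|z\|$ be the supremum of the lengths in Lemma \ref{lem:length} with $z_0=z$. This is a seminorm, and $\Psi(Qz)+\|z-Qz\|\le\Psi(z)$ for $Q\in\mathcal Q$. By convexity, the same holds for $Q\in\conv\mathcal Q$.

On the convex set of points $y$ with $I(\Pi_X[y])=S$, the map $\Pi_X$ is the projection onto the affine subspace where $S$ is tight. Following a segment through these sets gives $\Pi_X[y]-\Pi_X[y']=Q(y-y')$ for some $Q\in\conv\mathcal Q$. The same holds for projections onto tangent cones. Since $\Pi_X[x^t+\eta_t(g^t-p^t)]=x^t$ and $\Pi_{\TC(x^{t+1})}[g^t-v^t]=0$, we obtain $v^t=Qp^t$ and $\Pi_{\TC(x^{t+1})}[g^t]=Q'v^t$ with $Q,Q'\in\conv\mathcal Q$. Therefore
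\[
\|p^t-v^t\|\le\Psi(p^t)-\Psi(v^t),\qquad\Psi(p^{t+1})\le\Psi(v^t)+C\|g^{t+1}-g^t\|.
\]
Summing gives $\sum_{t<T}\|p^t-v^t\|\le B_i$, which is all that the proof of (\ref{eq:stat}) requires.
\end{proof}

The constant $C$ is not uniform over polyhedra, so we cannot pass to a limit. This leaves a question.
\begin{center}
\emph{For Lipschitz $\nabla h$, what is the best stationary guarantee of time-average play\\ on an arbitrary compact convex set?}
\end{center}

\begin{thebibliography}{CDLWZ25}
\bibitem[Ahu24]{A} M.~\c{S}.~Ahunbay. First-order (coarse) correlated equilibria in non-concave games. arXiv:2403.18174.
\bibitem[AB25]{AB} M.~\c{S}.~Ahunbay and M.~Bichler. Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. 2025.
\bibitem[AZL26]{AZL} M.~\c{S}.~Ahunbay, W.~Zheng and T.~Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108.
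\bibitem[BC17]{BC} H.~H.~Bauschke and P.~L.~Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, 2nd edition, 2017.
\bibitem[CDLWZ24]{C24} Y.~Cai, C.~Daskalakis, H.~Luo, C.-Y.~Wei and W.~Zheng. On tractable $\Phi$-equilibria in non-concave games. \emph{NeurIPS}, 2024.
\bibitem[CDLWZ25]{C25} Y.~Cai, C.~Daskalakis, H.~Luo, C.-Y.~Wei and W.~Zheng. Proximal regret and proximal correlated equilibria: a new tractable solution concept for online learning and games. arXiv:2511.01852.
\bibitem[Cha70]{Ch} R.~Chandrasekaran. A special case of the complementary pivot problem. \emph{Opsearch} 7:263--268, 1970.
\bibitem[Des98]{D} W.~Desch. Local Lipschitz continuity of the stop operator. \emph{Applications of Mathematics} 43(6):461--477, 1998.
\bibitem[DT99]{DT} W.~Desch and J.~Turi. The stop operator related to a convex polyhedron. \emph{Journal of Differential Equations} 157, 1999.
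\bibitem[GT19]{GT} C.~S.~G\"unt\"urk and N.~T.~Thao. Unrestricted iterations of relaxed projections in Hilbert space: regularity, absolute convergence, and statistics of displacements. Preprint, 2019.
\bibitem[KV01]{KV} P.~Krej\v{c}\'{\i} and A.~Vladimirov. Lipschitz continuity of polyhedral Skorokhod maps. \emph{Zeitschrift f\"ur Analysis und ihre Anwendungen} 20(4):817--844, 2001.
\bibitem[MGP20]{MGP} H.~Mortagy, S.~Gupta and S.~Pokutta. Walking in the shadow: a new perspective on descent directions for constrained minimization. \emph{NeurIPS}, 2020.
\bibitem[RW98]{RW} R.~T.~Rockafellar and R.~J-B~Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem[SFJ26]{SFJ} A.~Soleymani, G.~Farina and P.~Jaillet. Exact-form regret for gradient descent, mirror descent and follow-the-regularized-leader. arXiv:2609.09466.
\end{thebibliography}

\appendix

\section{Comparison with the Original Statement}\label{sec:compare}

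We read Theorem 1.1 of \cite{A} with the following four corrections. All examples have one player, with a linear utility $u$.

\vspace{8pt}\noindent\textbf{Acuteness.} Case (ii) is printed for a polyhedron. However, its condition number $\nu(X_i)$ is defined only for acute polyhedra, and its proof assumes acuteness. Without that assumption Part 1 is false. Take
\[
X=\{z\in\R^2\mid z_2\le0,\ z_1+z_2\le0\},\qquad u(z)=2z_1+z_2,\qquad h(z)=z_2,
\]
with $x^0=(-2,0)$, $\eta_0=2$ and $T=1$. The curve slides along $z_2=0$ until $\tau=1/2$. It then rests at the origin, where the projected gradient is $(1/2,-1/2)$. So $\int_0^1\St_h=-1/4$, while the printed bound is $0$. Part 2 does extend to all polyhedra, by (\ref{eq:loc}) and Proposition \ref{prop:poly}.

\vspace{8pt}\noindent\textbf{Normalisation.} The first sum of the printed stationary bound in Part 2 lacks a factor $1/T$; restoring it strengthens the claim. The boundary terms of Part 2 lack the factor $G_h$ which they carry in Proposition 3.5 of \cite{A}. This factor is necessary. For $X=(-\infty,0]$, $u(z)=z$, $h(z)=cz$, $x^0=-1/2$ and $\eta_0=T=1$, we have $L_h=0$ and $\St_h(x^0)-H_1=c/2$, which is unbounded in $c$.

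\vspace{8pt}\noindent\textbf{Curvature.} Part 2 prints $G_i^2/(2K_i)$ where we have $K_iG_i^2/2$. The term comes from Lemma 4.4 of \cite{A}, whose proof uses $K_i$ as the \emph{radius} of an inscribed ball. Under curvature at most $K_i$ that radius is $1/K_i$, which gives our term. With the printed term taken literally, Proposition \ref{prop:nocurv} still gives the bound up to a factor of $3$.

\vspace{8pt}\noindent\textbf{Modulus of continuity.} The printed Taylor term is $\frac12L_hG^2\omega(\eta_t)$, and ours is $L_hG\,\omega(\eta_tG/2)$. They are equal for linear $\omega$, and by concavity ours is no larger when $G\ge2$. For small $G$ the printed term can fail. Take $X=[0,\infty)$, $x^0=0$, $u(z)=Gz$, $\eta_t=1$ and $h'(z)=\sqrt G\cos(2\pi z/G)$. Then $L_h=4$ and $\omega(r)=r+\sqrt r$ are admissible, $h(x^t)$ is constant, and $\St_h(x^t)=\Loc_h(x^t)=G^{3/2}$. The printed time-average bound tends to $4G^2$, which is smaller when $G<1/16$.

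\vspace{8pt}\noindent\textbf{Recovering the original bounds.} Divide Theorem \ref{thm:main} by $T$, and use $|H_T|\le\sum_t|h(x^{t+1})-h(x^t)|/\eta_t$. Part 1 of \cite{A} follows from our Part 1, since its term $R_{it}/\eta_t$ equals $K_iG_i^2\eta_t/2$. For Part 2, the constant $B_{i+}^T$ of \cite{A} equals our $B_i$ in case (i). In case (ii), $\nu(X_i)\le1$ and $k_i\le m_i$, so
\[
B_i=\sqrt{k_i}\,(G_i+L_iG\Lambda_T)\le\Bigg(\sum_{d=0}^{D_i}\binom{m_i}{d}\Bigg)\left(G_i+\frac{L_iG\Lambda_T}{\nu(X_i)}\right)=B_{i+}^T.
\]
Thus (\ref{eq:stat}) gives the stationary bound. Finally, the local bound of \cite{A} has boundary term $B_{i+}^T+G_i+L_iG\Lambda_T$. Since $B_{i+}^T\ge G_i$, it follows from (\ref{eq:loc}).

\end{document}
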